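\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\U{{\mathcal U}}
\def\H{{\rm H}}
\def\Br{{\rm Br}}
\def\Gal{{\rm Gal}}
\def\inv{{\rm inv}}
\def\Ga{\Gamma}
\def\ov{\overline}
\def\lra{\longrightarrow}

\title{The Hasse principle for sums of three powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
For every $d\geq 4$ we find infinitely many integers $n$ such that $x^d+y^d-z^d=n$ is soluble
modulo every positive integer but has no solution in integers. For example, $8$ is not a sum of
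three fifth powers. These failures come from the Brauer--Manin obstruction, which we show can
account for only $O(B^{1/2})$ failures with $|n|\leq B$.
\end{abstract}

\tableofcontents

\section*{Introduction}

An old question of additive number theory asks which integers are sums of a given number of
$d$-th powers when signs are allowed. With three terms, not all of the same sign, it comes down
to the equation
\begin{equation}
x^d+y^d-z^d=n. \label{eq}
\end{equation}
For odd $d$ this asks for $n$ to be a sum of three $d$-th powers of integers. For $d\leq 2$ there is
always a solution. For $d=3$ it is conjectured that there is a solution whenever no congruence
forbids it \cite{HB}, that is, the integral Hasse principle is expected to hold.

For $d\geq 4$ one expects the opposite, since only $O(B^{3/d})$ integers arise from terms of
size at most $B$. This count proves nothing, because the terms can cancel and no bound for
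the size of a solution is known. Descent is not available either, as the complex surface
(\ref{eq}) is simply connected. The problem is thus to exclude integers $n$ that pass all congruence
tests. We know of no earlier example of such an integer for any odd $d$.

In this paper we solve this problem for all $d\geq 4$ using the integral Brauer--Manin obstruction
(see \cite{CTX}, and \cite{CTS} for background). Let us recall what this obstruction gives in related cases.
Cassels \cite{Ca} deduced from cubic reciprocity that $x^3+y^3+z^3=3$ forces
$x\equiv y\equiv z\bmod 9$. Colliot-Th\'el\`ene and Wittenberg \cite{CTW} computed the Brauer
group of (\ref{eq}) for $d=3$ and proved that it excludes no locally soluble $n$.
Diagonal affine cubic surfaces with other coefficients can be obstructed \cite{LMU}.
For the equations $x^2+y^2+z^k=n$, failures of the Hasse principle were found by Jagy and
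Kaplansky \cite{JK} and by Dietmann and Elsholtz \cite{DE}, and the obstruction was analysed by
Gundlach \cite{Gu}. It has recently been studied by Alessandr\`i and He \cite{AH} in connection
with Fermat near misses.

For $n\neq 0$ let $\U=\U_{d,n}$ be the affine $\Z$-scheme (\ref{eq}), and let $U$ be its generic
fibre. We call the pair $(d,n)$ {\em locally soluble} if the set $U(\R)\times\prod_q\U(\Z_q)$ is not empty,
and {\em obstructed} if no element of this set is orthogonal to $\Br(U)$. An obstructed pair has no
integral solution.

\medskip

\noindent{\bf Main theorem.} {\em For every $d\geq 4$ there are infinitely many integers $n$ such that
$(d,n)$ is locally soluble and obstructed. In particular, the integral Hasse principle fails for
$x^d+y^d-z^d=n$.}

\medskip

Together with \cite{CTW}, this shows that a Brauer--Manin obstruction occurs for the exponent $d$
if and only if $d\geq 4$. It leaves $d=3$ as the only exponent for which the Hasse principle for
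(\ref{eq}) is undecided. The counterexamples can be very small.

\medskip

\noindent{\bf Corollary.} {\em {\rm (1)} The integers $8$ and $9$ are sums of three fifth powers modulo every
positive integer, but are not sums of three fifth powers of integers.

\smallskip

\noindent{\rm (2)} Let $p\geq 5$ be a prime such that $2^{p-1}\not\equiv 1\bmod p^2$. If
$2\leq i\leq p-1$ and $p\nmid m$, then $2^im^p$ is not a sum of three $p$-th powers of integers.}

\medskip

The central case of the theorem is that of a prime exponent $p\geq 5$. There the proof has three steps.

\smallskip

(a) The linear factors of $x^p+y^p$ over $\Q(\mu_p)$ give elements of $\Br(U)$, which generalise
the generator found in \cite[Prop.~2.1]{CTW} for $p=3$. For $n=q^im^p$, where $q$ is a prime, their
invariants vanish away from $p$ and $q$.

(b) If $q\not\equiv 1\bmod p$ and $q$ is not a $p$-th power modulo $p^2$, reciprocity shows that a
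solution modulo $q$ determines the solution modulo $p$ up to scaling. This allows at most $(q+11)/6$
values of $i$. The computation is the one behind Furtw\"angler's proof of the criteria of
Wieferich and Mirimanoff for Fermat's last theorem \cite[Ch.~14, \S 6]{IR}.

(c) One can take $q<\sqrt p+1$, whereas about $\sqrt p$ values of $i$, at least, are compatible with
solubility in $\Z_p$. So some $i$ gives a counterexample. In this way we avoid any hypothesis of
Wieferich type on $p$.

\smallskip

Exponents divisible by $4$ or $9$, and most of the other even exponents, are treated by shorter
arguments at the primes $2$ and $3$.

All our integers $n$ are close to perfect powers. The next result, which takes the whole Brauer group
into account, shows that some restriction of this kind is unavoidable.

\medskip

\noindent{\bf Supplement to the main theorem.} {\em For each $d\geq 3$ there is a constant $q_0$
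with the following property. If $(d,n)$ is locally soluble and $v_q(n)=1$ for some prime $q>q_0$, then
$(d,n)$ is not obstructed. Hence only $O_d(B^{1/2})$ pairs $(d,n)$ with $|n|\leq B$ are locally soluble
and obstructed.}

\medskip

Thus the Brauer--Manin obstruction cannot show that most integers are not represented, and we do not
prove this. The proof of the supplement uses the topology of the affine Fermat surface,
determined by Pham \cite{Ph}, and the Galois action on the cohomology of diagonal surfaces, which goes back
to Weil and which we use in the form given by Gvirtz and Skorobogatov \cite{GS}.

The paper is organised as follows. Section 1 deals with local solubility and introduces the Brauer
classes. Steps (b) and (c) are carried out in Section 2. Section 3 contains the arguments at $2$ and $3$.
The main theorem and the corollary are proved in Section 4, and the supplement in Section 5.

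\section{Local points and Brauer classes}

\subsection{Local solubility}

Fix $d\geq 3$. For a prime $q$ with $v_q(d)=k$ we put $q^*=q^{k+1}$ if $q$ is odd, and $q^*=2^{k+2}$ if $q=2$.
Every element of $1+q^*\Z_q$ is a $d$-th power. Equation (\ref{eq}) always has real solutions.

\begin{lem}\label{local}
We have $\U(\Z_q)\neq\emptyset$ in each of the following cases:

{\rm (i)} $n\equiv a^d+b^d-c^d\bmod q^*$ for some $a,b,c\in\Z_q$ not all divisible by $q$;

{\rm (ii)} $q^*$ divides $n$;

{\rm (iii)} $q>d^4$.
\end{lem}
{\em Proof.} In (i) the difference of the two sides can be absorbed into a term which is a unit.
Case (ii) is (i) for $(a,b,c)=(1,0,1)$. In (iii) we have $q^*=q$, so we can assume that $q\nmid n$.
The smooth projective curve $x^d-z^d=nw^d$ has at least $q+1-(d-1)(d-2)\sqrt q>d$ points over $\F_q$.
One of them has $w\neq 0$, and (i) applies. $\Box$

\medskip

For a prime $p$ we write $M_p$ for the product of the $q^*$ over all primes $q\leq d^4$, $q\neq p$.
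If $M_p$ divides $n$, then local solubility needs to be checked only at $p$.

If $P$ divides $d$, raising the coordinates to the power $d/P$ is a morphism $\U_{d,n}\to\U_{P,n}$.
By functoriality of the Brauer--Manin pairing,
\begin{equation}
\text{if $(P,n)$ is obstructed and $P\mid d$, then $(d,n)$ is obstructed.} \label{funct}
\end{equation}

\subsection{Cyclotomic classes}

Let $N$ be a power of a prime $p$, where either $N>1$ is odd or $N=4$. Let $\zeta$ be a primitive $N$-th root
of unity and let $K=\Q(\zeta)$. For a place $v$ of $K$ let $(\alpha,\beta)_v\in\mu_N$ be the Hilbert
symbol; its standard properties can be found in \cite[Exercise 2]{CF}. For a prime $q$ and
$\alpha,\beta\in(K\otimes\Q_q)^\times$ define $[\alpha,\beta]_q\in\Z/N$ by
$$\zeta^{[\alpha,\beta]_q}=\prod_{v\mid q}(\alpha,\beta)_v.$$
The product formula says that $\sum_q[\alpha,\beta]_q=0$ for $\alpha,\beta\in K^\times$.
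Complex conjugation inverts $\zeta$, so
\begin{equation}
[\ov\alpha,\ov\beta]_q=-[\alpha,\beta]_q. \label{conj}
\end{equation}
In particular,
\begin{equation}
[\alpha,b]_q=0\quad\text{if $N$ is odd, $\ov\alpha=\pm\alpha$ and $b\in\Q_q^\times$.} \label{real}
\end{equation}
We also have
\begin{equation}
[q,b]_q=0\quad\text{if $q\neq p$ and $b\in\Z_q^\times$.} \label{scal}
\end{equation}
For odd $N$ this is a case of (\ref{real}). Let $N=4$. If $q\equiv 1\bmod 4$, the two places above $q$ give
mutually inverse symbols. If $q\equiv 3\bmod 4$, then $b$ is a fourth power in $\Q_q(i)$.

Let $P$ be a power of $p$ divisible by $N$, and let $U$ be the surface
$$s^P-t^P+u^P=n.$$
Consider a linear form $\lambda=\eta(s-\xi t)$ with $\xi,\eta\in\mu_N$. On each component of the divisor
$\lambda=0$ we have $n=u^P$. Thus the cyclic algebra $(\lambda,n)_\zeta$ of degree $N$ has trivial
residues, and defines an element of $\Br(U_K)$. Let $A_\lambda\in\Br(U)$ be its corestriction.
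It vanishes at real points, because $K$ is totally imaginary. At a point of $U(\Q_q)$ with $s^P\neq t^P$ its
invariant is $[\lambda,n]_q/N$, up to a sign fixed by conventions. Invariants are locally constant and
such points are dense, so we shall always assume that $s^P\neq t^P$.

\begin{lem}\label{good}
Let $n=n_0m^P$ with $n_0,m\in\Z$, and let $q$ be a prime not dividing $pn_0$. Then $[\lambda,n]_q=0$
on $U(\Q_q)$.
\end{lem}
{\em Proof.} We have $[\lambda,n]_q=[\lambda,n_0]_q$. By (\ref{scal}) we can multiply $(s,t,u,m)$ by a power of
$q$, and so replace it by a primitive vector $(s,t,u,w)\in\Z_q^4$ such that
$$s^P-t^P=n_0w^P-u^P.$$
Let $v\mid q$. If $n_0$ is an $N$-th power in $K_v$, then $(\lambda,n_0)_v=1$. Otherwise $n_0$ is not an $N$-th
power modulo $v$, so the right hand side has valuation $Pr$, where $r=\min(v(u),v(w))$. If $r=0$, then
$\lambda$ is a unit. If $r>0$, then $s$ or $t$ is a unit. The $P$-th roots of unity are distinct modulo
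$q$, so only one of the $P$ linear factors of $s^P-t^P$ is a non-unit. Thus $v(\lambda)$ is $0$ or $Pr$.
In all cases $N$ divides $v(\lambda)$, and the tame symbol $(\lambda,n_0)_v$ is trivial. $\Box$

\medskip

When $P$ is odd we take $N=P$, change the sign of $z$, and write $\U_{P,n}$ as $x^P+y^P+z^P=n$. We put
$$\ell(x,y)=\zeta x+\zeta^{-1}y.$$
The above applies to $\lambda=\ell(x,y)$, with $(s,t,u)=(x,-y,z)$, and likewise to every ordered pair of
distinct coordinates.

\section{Prime exponents}

In this section $P=N=p\geq 5$ is a prime. Let $T$ be the group of $p$-th powers in $(\Z/p^2)^\times$. It is the
image of $\mu_{p-1}\subset\Z_p^\times$, and maps isomorphically onto $\F_p^\times$. The group
$$G=\Z_p^\times/\Z_p^{\times p}=(\Z/p^2)^\times/T$$
has order $p$, and its elements are represented by $1+ap$ for $a\in\F_p$.

\subsection{Local invariants}

\begin{lem}\label{atq}
Let $q\not\equiv 0,1\bmod p$ be a prime. There is a function $\psi_q\colon\P^1(\F_q)\to\F_p$ such that
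for all $n\in\Q_q^\times$ and all $x,y\in\Q_q$, not both zero, we have
$$[\ell(x,y),n]_q=v_q(n)\,\psi_q(x:y),$$
where $(x:y)$ is reduced modulo $q$. It satisfies $\psi_q(1:\pm1)=0$. The value $\kappa_q=\psi_q(1:0)$
equals $-[\zeta,q]_p$, and is non-zero if and only if $q\notin T$.
\end{lem}
{\em Proof.} Every element of $\Z_q^\times$ is a $p$-th power, so we can assume that $n=q$. By (\ref{real})
we can assume that $(x,y)\in\Z_q^2$ is primitive. The reduction of $\zeta^2$ at a place $v\mid q$ is
not in $\F_q$, so $\ell(x,y)$ is a unit at $v$. Hence the tame symbol $[\ell(x,y),q]_q$ depends only on
$(x:y)$ modulo $q$. This defines $\psi_q$. By (\ref{conj}) we have $\psi_q(y:x)=-\psi_q(x:y)$, which gives
$\psi_q(1:\pm 1)=0$.

The product formula gives $\kappa_q=[\zeta,q]_q=-[\zeta,q]_p$. If $f$ is the order of $q$ modulo $p$, each of
the $(p-1)/f$ places above $q$ contributes $\pm(q^f-1)/p$ to $\kappa_q$, with the same sign. Thus $\kappa_q=0$
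exactly when $q^f\equiv 1\bmod p^2$, that is, when $q\in T$. $\Box$

\begin{lem}\label{atp}
Suppose that $n\in\Z_p^\times$ is not a $p$-th power, and that $x^p+y^p+z^p=n$ with $x,y,z\in\Z_p$.
Then $x+y$ is a unit, and
$$[\ell(x,y),n]_p=\frac{x-y}{x+y}\,[\zeta,n]_p.$$
\end{lem}
{\em Proof.} If $p$ divides $x+y$, then $n\equiv z^p\bmod p^2$, contrary to the assumption. Let $\pi=\zeta-1$, and let
$a$ be an integer congruent to $(x-y)/(x+y)$ modulo $p$. We have
$\ell(x,y)\equiv(x+y)+(x-y)\pi\bmod\pi^2$, hence
$$\ell(x,y)=(x+y)\,\zeta^a\beta,\qquad \beta\equiv 1\bmod\pi^2.$$
The Hilbert symbol of units congruent to $1$ modulo $\pi^r$ and $\pi^s$, respectively, is trivial when $r+s>p$
\cite[Exercise 2.13]{CF}. Since $n^{p-1}\equiv 1\bmod\pi^{p-1}$, we get $[\beta,n]_p=0$.
Finally, $[x+y,n]_p=0$ by (\ref{real}). $\Box$

\subsection{The reciprocity condition}

Let $C\subset\P^2$ be the curve $x^p+y^p+z^p=0$. For a prime $q\not\equiv 0,1\bmod p$ let $c(q)$ be the number of
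orbits of the symmetric group ${\rm S}_3$ on $C(\F_q)$. The $p$-th power map identifies $C(\F_q)$ with the set of
$\F_q$-points of the line $x+y+z=0$. The group ${\rm S}_3$ acts faithfully on this line, so a non-trivial
element has at most two fixed points. Burnside's formula gives
\begin{equation}
c(q)\leq (q+11)/6. \label{orbits}
\end{equation}
For $q=2$ the only orbit is that of $(1:-1:0)$. For $q=3$ there is one further orbit, the point $(1:1:1)$.

\begin{prop}\label{recip}
Let $q\not\equiv 0,1\bmod p$ be a prime such that $q\notin T$. There is a subset $\Omega_q\subset G$ with at
most $c(q)$ elements and the following property. If $n=q^im^p$, where $i>0$ and $p\nmid im$, and the class of $q^i$
is not in $\Omega_q$, then $(p,n)$ is obstructed. One can take $\Omega_2=\{2\}$ and $\Omega_3=\{2,3\}$.
\end{prop}
{\em Proof.} No two coordinates of a point $Q=(Q_1:Q_2:Q_3)\in C(\F_q)$ vanish together. Let us say that
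$t=(t_1:t_2:t_3)\in\P^2(\F_p)$ {\em matches} $Q$ if for all $a\neq b$ we have $t_a+t_b\neq 0$ and
\begin{equation}
\frac{t_a-t_b}{t_a+t_b}=\frac{\psi_q(Q_a:Q_b)}{\kappa_q}. \label{match}
\end{equation}
These equations determine the ratios $(t_a:t_b)$, so at most one point $t$ matches $Q$.
If $t_1+t_2+t_3\neq 0$, then $t_1^p+t_2^p+t_3^p$ has a well defined class in $G$, because a $p$-th power
modulo $p^2$ depends only on its base modulo $p$. Let $\Omega_q$ be the set of classes obtained in this way from
the points $t$ that match some $Q$. A permutation of the coordinates of $Q$ permutes those of $t$, so
$|\Omega_q|\leq c(q)$. By Lemma \ref{atq}, the point $(1:-1:0)$ is matched by $(1:1:0)$, and $(1:1:1)$ is matched
by $(1:1:1)$. This gives $\Omega_2$ and $\Omega_3$.

Suppose that $(p,n)$ is not obstructed, and take a family of local integral points orthogonal to $\Br(U)$.
Divide its $q$-adic component by a power of $q$ so that it becomes primitive. The sum of the $p$-th powers
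of the coordinates then has valuation congruent to $i$ modulo $p$, hence positive. So the primitive vector
reduces to a point $Q\in C(\F_q)$. Let $t\in\P^2(\F_p)$ be the reduction of the $p$-adic component.

The $p$-adic unit $n$ is not a $p$-th power, and $[\zeta,n]_p=-i\kappa_q$. By Lemmas \ref{good}, \ref{atq} and
\ref{atp}, orthogonality to the class attached to the $a$-th and $b$-th coordinates reads
$$i\,\psi_q(Q_a:Q_b)-i\,\kappa_q\,\frac{t_a-t_b}{t_a+t_b}=0.$$
Thus $t$ matches $Q$. Therefore the class of $n$, which is the class of $q^i$, lies in $\Omega_q$. $\Box$

\begin{rem}{\rm For $p=5$ we have $T=\{\pm1,\pm7\}$, so $2$ and $3$ have distinct non-trivial classes in $G$.
The proof then shows that every integral solution of $x^5+y^5+z^5=3$ satisfies $x\equiv y\equiv z\bmod 15$.
This is an analogue of the theorem of Cassels.}
\end{rem}

\subsection{Sums of three roots of unity}

To apply Proposition \ref{recip} we need a small prime $q\notin T$, and many classes in $G$ which are locally
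represented. The following crude lemma is enough for the first purpose; a much stronger bound is
due to Lenstra \cite{Len}.

\begin{lem}\label{small}
There is a prime $q\notin T$ such that $(q-1)^2<p$.
\end{lem}
{\em Proof.} Let $L=\lceil\sqrt p\,\rceil$, and suppose that $1,\dots,L$ all lie in $T$. The sum of $r^{-2}$ over
all primes $r$ is less than $1/2$, so there are more than $L^2/2$ coprime pairs $(a,b)$ with $1\leq a,b\leq L$.
As $2L^2<p^2$, the fractions $\pm a/b$ are pairwise distinct modulo $p^2$. They give more than $p$
elements of $T$, which is impossible. Hence some prime $q\leq L$ is not in $T$. $\Box$

\medskip

Let $e$ be a divisor of $p-1$ such that one of the following holds:
\begin{equation}
e=1;\qquad e=2\ \text{ and }\ p\equiv 1\bmod 8;\qquad e=3\ \text{ and }\ p>784. \label{e}
\end{equation}
Let $H\subset T$ be the subgroup of index $e$, and let $h=(p-1)/e$ be its order. Note that $-1\in H$.
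Put $H_0=H\cup\{0\}\subset\Z/p^2$. Let $\Sigma\subset G$ be the set of classes of the units of the form
$a+b+c$ with $a,b,c\in H_0$. For related estimates in the case $e=1$ see \cite{Vo}.

\begin{lem}\label{sums}
We have $|\Sigma|\,(|\Sigma|-1)\geq h$.
\end{lem}
{\em Proof.} Reduction modulo $p$ maps $H_0$ bijectively onto the set of $e$-th powers in $\F_p$, including
$0$. We denote the inverse map by $u\mapsto\langle u\rangle$.

First we check that for every $s\in\F_p$ there is a $u\in\F_p$ such that $u$, $u+s$ and $u+s+1$ are $e$-th
powers. This is clear if $e=1$, and for $s\in\{0,-1\}$ we can take $u=-s$. In the remaining cases let $\chi$ be
a character of $\F_p^\times$ of order $e$, extended by $\chi(0)=0$. It suffices to show that the sum
$$\sum_{u\in\F_p}\ \prod_{r\in\{0,s,s+1\}}\Big(1+\sum_{j=1}^{e-1}\chi(u+r)^j\Big)$$
is not zero. Expand the product. The term without characters gives $p$, and the terms with one character
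give $0$. By Weil's bound \cite[Thm.~5.41]{LN}, a term with two characters has absolute value at most
$\sqrt p$, and a term with three characters at most $2\sqrt p$. For $e=3$ the sum is thus at least
$p-28\sqrt p>0$. For $e=2$ each term with two characters equals $-1$, and the sum is at least $p-3-2\sqrt p>0$.

Next we claim that there are $a,b,a',b'\in H_0$ such that $a+b$ and $a'+b'$ agree modulo $p$ but not modulo
$p^2$. Otherwise the formula
$$f(s)=\langle u+s\rangle-\langle u\rangle,$$
where $u$ is any element such that $u$ and $u+s$ are $e$-th powers, defines a function $f\colon\F_p\to\Z/p^2$
independent of the choice of $u$. We have $f(1)=1$, and the previous paragraph gives $f(s+1)=f(s)+f(1)$
for all $s$. Summing over $s\in\F_p$ we get $p=0$ in $\Z/p^2$. This contradiction proves the claim.

Write $\sigma=a+b$ and $a'+b'=\sigma+\gamma p$, where $\gamma\in\F_p^\times$. There are at least $h$ elements
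$c\in H_0$ such that $\sigma+c$ is a unit, and for each of them
$$\frac{a'+b'+c}{a+b+c}=1+\frac{\gamma}{\sigma+c}\,p.$$
These are pairwise distinct non-trivial elements of $G$. Each is a quotient of two distinct elements of $\Sigma$,
whence the inequality. $\Box$

\begin{prop}\label{count}
Assume $(\ref{e})$. There is a prime $q<p$, $q\notin T$, such that $\Sigma$ contains a non-trivial class which is
not in $\Omega_q$.
\end{prop}
{\em Proof.} Let $q$ be the least prime not in $T$, so that $(q-1)^2\leq p-1$ by Lemma \ref{small}.
Put $c=c(q)$. If the statement fails, then $|\Sigma|\leq c+1$, and Lemma \ref{sums} gives $h\leq c(c+1)$.
We use (\ref{orbits}) and (\ref{e}) to show that this is impossible.

If $q\geq 11$, then $c(c+1)\leq(q+11)(q+17)/36<(q-1)^2/3\leq h$. If $q=7$, then $c\leq 3$ and $h\geq 18$.
If $q\leq 5$, then $c\leq 2$, while $h>6$ unless $p$ is $5$ or $7$. For these two primes we have $q=2$, $c=1$
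and $h\geq 4$. $\Box$

\section{Obstructions at 2 and 3}

\subsection{Powers of 2}

\begin{prop}\label{two}
Let $P=2^k$ with $k\geq 2$, and let $j$ be the odd one of $k+2$ and $k+3$. If $m$ is odd, then
$(P,-2^jm^P)$ is obstructed.
\end{prop}
{\em Proof.} Put $n=-2^jm^P$. We take $N=4$ and use the classes $A_\lambda$ for $\lambda=x\pm iz$ and
$\lambda=y\pm iz$. By Lemma \ref{good} it is enough to show that at each point $(x,y,z)\in\U_{P,n}(\Z_2)$ one of the
symbols $[\lambda,n]_2$ is not zero.

If $x,y,z$ are all even, then $P\leq j$, so $P=4$ and $j=5$. Dividing by $16$ we get a solution of
$x^4+y^4-z^4\equiv-2\bmod 16$, but there is none. Hence, reducing the equation modulo $16$, we see that $z$ and
exactly one of $x,y$ are odd. Interchanging $x$ and $y$, or changing the sign of $z$, permutes our four
classes. So we can assume that $x\equiv z\bmod 4$. As $j$ is odd, we have $v_2(y^P)\neq j$, and therefore
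$$k+v_2(x-z)=v_2(x^P-z^P)=v_2(n-y^P)\leq j\leq k+3.$$
Write $x+iz=(1+i)(a+bi)$. Then $a=(x+z)/2$ is odd, and $b=(z-x)/2$ is even but not divisible by $8$.

We have $[1+i,-2^j]_2=0$ by the product formula. To compute $[a+bi,-2^j]_2$ we can assume by continuity that
$a,b\in\Z$. By the product formula, this symbol vanishes if and only if the biquadratic residue symbol of $-2^j$
modulo $a+bi$ is trivial. Changing the sign of $a+bi$ we can assume that $a+b\equiv 1\bmod 4$. The supplements to
biquadratic reciprocity \cite[Thm.~6.9]{Lem} say that the residue symbols of $2$ and $-1$ are then $i^{-b/2}$ and
$(-1)^{b/2}$. So the residue symbol of $-2^j$ is $i^{(2-j)b/2}\neq 1$. $\Box$

\subsection{Powers of 3}

We use a result of Coleman and McCallum \cite[Thm.~6.1]{CM}: for an odd prime $p$, the extension of
$\Q_p(\mu_{p^k})$ generated by a $p^k$-th root of $p$ has conductor exponent $p^{k-1}(p+1)$.

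\begin{prop}\label{three}
Let $P=3^k$ with $k\geq 2$, and choose $j\in\{1,2\}$ so that $3\nmid k+j$. If $3\nmid m$, then
$(P,3^{k+j}m^P)$ is obstructed.
\end{prop}
{\em Proof.} Put $n=3^{k+j}m^P$, and let $x^P+y^P+z^P=n$ with $x,y,z\in\Z_3$. By Lemma \ref{good} it is enough to
show that $[\ell(x,y),n]_3\neq 0$ after a permutation of the coordinates.

The $P$-th power of a unit is $\pm1$ modulo $27$, and that of a non-unit has valuation at least $P>k+j$.
Since $27$ divides $n$, we can assume that $x$ and $y$ are units, $x\equiv-y\bmod 3$, and $3\mid z$. Then
$k+v_3(x+y)=v_3(x^P+y^P)=k+j$, so $v_3(x+y)=j$. We have
$$\ell(x,y)=x(\zeta-\zeta^{-1})\,\alpha,\qquad
\alpha=1+\frac{\zeta^{-1}(x+y)}{x(\zeta-\zeta^{-1})},$$
and (\ref{real}) gives $[\ell(x,y),n]_3=(k+j)[\alpha,3]_3$.

Let $v$ be the normalised valuation of $\Q_3(\zeta)$, and let $\epsilon=v(3)=2\cdot3^{k-1}$. The conductor exponent
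above is $2\epsilon$. So the character $\beta\mapsto[\beta,3]_3$ is trivial on the units with
$v(\beta-1)\geq 2\epsilon$, but not on the units with $v(\beta-1)\geq 2\epsilon-1$. The first group has index $3$ in the
second, hence $[\beta,3]_3\neq 0$ whenever $v(\beta-1)=2\epsilon-1$.

Now $v(\alpha-1)=j\epsilon-1$. If $j=2$ we take $\beta=\alpha$. If $j=1$ we take $\beta=\alpha^3$, which satisfies
$v(\beta-1)=2\epsilon-1$ because $3(\epsilon-1)>2\epsilon-1$. In both cases $[\alpha,3]_3\neq 0$. $\Box$

\begin{rem}{\rm For $k=1$ the argument breaks down, as it must by \cite{CTW}. For $j=2$ the factor $k+j$ is
divisible by $3$, and for $j=1$ the last inequality fails.}
\end{rem}

\subsection{Twice a prime}

\begin{prop}\label{twice}
Let $r\not\equiv 1\bmod 8$ be an odd prime, and let $m\equiv 1\bmod 8$ be a prime. Put $n=-16m^2$ if
$r\equiv 3\bmod 4$, and $n=8m^2$ if $r\equiv 5\bmod 8$. Then $(2r,n)$ is obstructed.
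\end{prop}
{\em Proof.} Let $\Phi(x,z)=(x^{2r}-z^{2r})/(x^2-z^2)$. Where $\Phi(x,z)$ vanishes we have $n=y^{2r}$, so
the quaternion algebra $(\Phi(x,z),n)$ defines an element of $\Br(U)$. It is trivial at real points since $\Phi$ is
positive definite. It is trivial at $m$-adic points since $n$ is a square in $\Q_m$. At a $\Z_q$-point, where
$q\nmid 2m$, either $\Phi(x,z)$ is a unit or $n$ is a non-zero square modulo $q$, so the algebra is again trivial.
The same holds for $(\Phi(y,z),n)$.

Consider a $\Z_2$-point. As $n$ is divisible by $8$ but not by $64$, the coordinate $z$ and one of $x,y$ are odd.
Say $x$ is odd. Then $\Phi(x,z)\equiv r\bmod 8$, and the quadratic Hilbert symbol $(r,n)_2$ is $-1$. $\Box$

\section{Main theorem}

\subsection{All exponents}

Let $d\geq 4$. In each of the five cases below we give infinitely many $n$ for which $(d,n)$ is locally soluble
and obstructed. Local solubility comes from Lemma \ref{local}, and we use (\ref{funct}) without further mention.

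\medskip

{\em Case 1: $4$ divides $d$.} Let $P=2^k$ be the $2$-part of $d$. Take $n=-2^jm^P$ as in Proposition \ref{two},
where $m$ is an odd multiple of $M_2$. There is a $2$-adic point because $2^*=2^{k+2}$ divides $n$.

\medskip

{\em Case 2: $9$ divides $d$.} Let $P=3^k$ be the $3$-part of $d$. Take $n=3^{k+j}m^P$ as in Proposition
\ref{three}, where $m$ is a multiple of $M_3$ prime to $3$. There is a $3$-adic point because $3^*=3^{k+1}$ divides $n$.

\medskip

{\em Case 3: $d$ is even and has an odd prime factor $r\not\equiv 1\bmod 8$.} Take $n=-(4m)^2$ or $n=2(2m)^2$ as in
Proposition \ref{twice}. By Dirichlet's theorem there are infinitely many primes $m\equiv 1\bmod 8$ such that
$4m$, respectively $2m$, is $1$ modulo $M_2$. Then $n$ is $-1$ or $2$ modulo $M_2$, so Lemma \ref{local}~(i) applies to
the odd primes $q\leq d^4$. By Case 1 we can assume that $d\equiv 2\bmod 4$, and then $2^*=8$ divides $n$.

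\medskip

If none of these cases applies, then either $d$ is odd and not divisible by $9$, or $d\equiv 2\bmod 4$ and all odd prime
factors of $d$ are $1$ modulo $8$. Since $d\geq 4$, it has a prime factor greater than $3$. Let $p$ be the least one, and
let $e=\gcd(d,p-1)$. Only the primes $2$ and $3$ can divide $e$. So $e$ is $1$ or $3$ if $d$ is odd, whereas $e=2$ and
$p\equiv 1\bmod 8$ if $d$ is even.

\medskip

{\em Case 4: $e\neq 3$ or $p>784$.} Here (\ref{e}) holds. Let $q$ be the prime given by Proposition \ref{count}. Let
$a+b+c$, where $a,b,c\in H_0$, be a unit whose class in $G$ is non-trivial and not in $\Omega_q$. We lift $a,b,c$ to
$\mu_{p-1}\cup\{0\}\subset\Z_p$. The group $H$ is the image of the $d$-th powers in $\mu_{p-1}$ and contains $-1$,
so $a$, $b$ and $-c$ are $d$-th powers in $\Z_p$.

Since $q$ generates $G$, we can write $a+b+c=q^i\mu^p$ with $1\leq i\leq p-1$ and $\mu\in\Z_p^\times$. Take
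$$n=q^im^p,\qquad m\equiv\mu\bmod p^*,\qquad m\equiv 0\bmod M_p.$$
Then $n\equiv a+b+c\bmod p^*$, so $(d,n)$ is locally soluble. It is obstructed by Proposition~\ref{recip}.

\medskip

{\em Case 5: $e=3$ and $p<784$.} Here $d$ is odd and $v_3(d)=1$. The least prime with $2^{p-1}\equiv 1\bmod p^2$ is
$1093$, and the only prime below $10^6$ with $3^{p-1}\equiv 1\bmod p^2$ is $11$, see \cite{Mo}. As $p\equiv 1\bmod 3$,
neither $2$ nor $3$ lies in $T$. Hence $3\cdot 2^i\mu^p=1$ for some $1\leq i\leq p-1$ and $\mu\in\Z_p^\times$. Take
$$n=3\cdot 2^im^p,\qquad m\equiv\mu\bmod p^*,\qquad m\equiv 1\bmod 3,\qquad m\equiv 0\bmod M_p/9.$$
Then $n\equiv 1\bmod p^*$ and $n\equiv\pm3\bmod 9$. Since $3^*=9$, the pair $(d,n)$ is locally soluble.

Take a family of local integral points of $\U_{d,n}$, and consider its image on the surface $x^p+y^p+z^p=n$. We
evaluate the symbols $[\ell,n]$ for all pairs of coordinates. They vanish at $p$, because $n$ is a $p$-th power in $\Z_p$.
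By Lemma \ref{good} they vanish at the primes not dividing $6p$.

In $\Z_3$ every $d$-th power is $0$ or $\pm1$ modulo $9$. So the three terms $x^p,y^p,z^p$ of the $3$-adic component
are all $1$ or all $-1$ modulo $9$, and $(x:y:z)$ reduces to $(1:1:1)$. By Lemma \ref{atq} the symbols vanish at $3$.

Finally, $v_2(n)\equiv i\not\equiv 0\bmod p$. So the $2$-adic component, made primitive, reduces to a permutation of
$(1:1:0)$. For a suitable pair of coordinates the symbol at $2$ is $i\kappa_2\neq 0$. Thus our family is not orthogonal
to the pullback of the corresponding Brauer class, and $(d,n)$ is obstructed. The main theorem is proved. $\Box$

\begin{rem}{\rm In every case the construction gives $\gg_d B^{1/d}$ values of $n$ with $|n|\leq B$, for large $B$.
In Case 3 it gives $\gg_d B^{1/2}/\log B$ values, so the exponent $1/2$ in the supplement cannot be lowered in general.}
\end{rem}

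\subsection{Explicit examples}

\noindent{\em Proof of the corollary.} Part (2) is Proposition \ref{recip} with $q=2$. Now let $p=5$, so that
$T=\{\pm1,\pm7\}$. Then (2) shows that $8$ is not a sum of three fifth powers. Modulo $25$ neither $9/2\equiv 17$ nor
$9/3=3$ lies in $T$. So the class of $9$ is not in $\Omega_3$, and $9$ is not such a sum either.

It remains to check local solubility for $n=8,9$. At $5$ we use $8\equiv 2^5+1$ and $9\equiv 2^5+1+1$ modulo $25$.
If $q\neq 5$ and $q\not\equiv 1\bmod 5$, then all units of $\Z_q$ are fifth powers, and $n$ or $n-1$ is a unit.
Let $q\equiv 1\bmod 5$. The expression of the number of solutions modulo $q$ in terms of Jacobi sums
\cite[Ch.~8, \S 7]{IR} shows that it is at least $q^2-52q-12\sqrt q$, which is positive for $q\geq 61$. The other three
primes are covered by the following table.
$$\begin{array}{c|l|l|l}
q&\text{non-zero fifth powers}&8&9\\ \hline
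11&\pm1&-1-1-1&-1-1\\
31&\pm1,\ \pm5,\ \pm6&6+1+1&5+5-1\\
41&\pm1,\ \pm3,\ \pm9,\ \pm14&9-1&9
\end{array}$$
We conclude by Lemma \ref{local} (i). $\Box$

\medskip

The integers $4,5,6,7$ are not sums of three fifth powers modulo $11$. Thus $8$ is the least positive integer for which
the Hasse principle fails when $d=5$.

\section{Proof of the supplement}

Fix $d\geq 3$ and put $F=x^d+y^d-z^d$. Write $\Ga=\Gal(\ov\Q/\Q)$ and $\Lambda=\Q/\Z(1)$. A bar over a variety denotes
base change to $\ov\Q$, and cohomology is \'etale. Throughout this section $q$ is a prime with $v_q(n)=1$ which is
sufficiently large in terms of $d$ alone.

\subsection{The Brauer group}

Let $U_n$ be the surface $F=n$, and let $X_n\subset\P^3_\Q$ be its closure $F=nw^d$. The group $\mu_d$ acts on $\ov U_n$
by scaling the coordinates, and $U_n$ is the twist of $U_1$ by the Kummer cocycle of $n$. The space $U_n(\C)$ has the
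homotopy type of a bouquet of $2$-spheres \cite{Ph, Mi}, so $\H^1(\ov U_n,\Lambda)=0$.

We need the following facts from \cite[\S\S 2.2, 2.5]{GS}. Let $E=\Q(\mu_d)$ and let $\mathfrak q$ be a prime of $E$.
The primitive part of $\H^2(\ov X_1,E_{\mathfrak q}(1))$ is a direct sum of eigenlines for the group of diagonal
automorphisms. They are indexed by a finite set of characters $\chi$, none of which is trivial on $\mu_d$. The Frobenius
element at a prime $\mathfrak p$ of $E$, prime to $d$ and to the residue characteristic of $\mathfrak q$, acts on the
$\chi$-eigenline by a number $j_\chi(\mathfrak p)\in E^\times$. This number is a normalised Jacobi sum and does not
depend on $\mathfrak q$. For $X_n$ the Galois character of the eigenline is multiplied by the $d$-th power Kummer
character of $n^a$, where $a=a(\chi)$ is not divisible by $d$.

\begin{lem}\label{inv}
Every $\Ga$-invariant element of $\H^2(\ov U_n,\Lambda)$ is $\mu_d$-invariant.
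\end{lem}
{\em Proof.} The surface $X_1$ and its curve at infinity have good reduction at $q$. So an inertia group at $q$ acts
trivially on the prime-to-$q$ part of $\H^2(\ov U_1,\Lambda)$. Since $v_q(n)=1$, the Kummer cocycle maps this inertia group
onto $\mu_d$. This proves the lemma for elements of order prime to $q$.

As $q\nmid d$, the $q$-primary part of $\H^2(\ov U_n,\Lambda)$ is the direct sum of its $\mu_d$-invariants and a
$\Ga$-stable complement. The group $\mu_d$ acts trivially on the curve at infinity. By the Gysin sequence, the
complement is the primitive part of $\H^2(\ov X_n,\Q_q/\Z_q(1))$. For $\mathfrak q\mid q$ the decomposition into
eigenlines holds over the ring of integers of $E_{\mathfrak q}$. So it is enough to show that the Galois character of each
eigenline for $X_n$ is non-trivial modulo $\mathfrak q$.

Suppose that $j_\chi(\mathfrak p)^{2d}\neq 1$ for some $\mathfrak p$, which we fix independently of $n$ and $q$. For large $q$
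we have $j_\chi(\mathfrak p)^{2d}\not\equiv 1\bmod\mathfrak q$. The character then stays non-trivial modulo $\mathfrak q$
after multiplication by any character of order dividing $d$.

Otherwise, by the Chebotarev density theorem, the character for $X_1$ takes values in the roots of unity of $E$ and
does not depend on $\mathfrak q$. Using a prime of $E$ not above $q$, we see that it is unramified at $q$. The Kummer
character of $n^a$ is ramified at $q$, so the character for $X_n$ is non-trivial. Its order divides $2d$, hence it
stays non-trivial modulo $\mathfrak q$. $\Box$

\medskip

Let $Y=\A^3_\Q\setminus\{0\}$, let $V\subset Y$ be the smooth surface $F=0$, and let $W=Y\setminus V$. Let
$D\subset\H^1(V,\Q/\Z)$ be the group of classes that vanish at the point $(1,0,1)$. It maps isomorphically onto
$\H^1(\ov V,\Q/\Z)^\Ga$. This group is finite, by the theorem of Katz and Lang \cite[Thm.~1]{KL} for smooth
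geometrically connected varieties over number fields.

The space $Y(\C)$ is homotopy equivalent to a $5$-sphere, so $\H^r(Y,\Lambda)=\H^r(\Q,\Lambda)$ for $r\leq 4$.
Evaluation at $(1,0,0)$ splits the map from this group to $\H^r(W,\Lambda)$. The Gysin sequence therefore gives a split
exact sequence
$$0\lra\Br(\Q)\lra\H^2(W,\Lambda)\lra\H^1(V,\Q/\Z)\lra 0,$$
and an isomorphism $\H^2(\ov W,\Lambda)\cong\H^1(\ov V,\Q/\Z)$. For $\theta\in D$ let
$\beta_\theta\in\H^2(W,\Lambda)$ be the class with residue $\theta$ that vanishes at $(1,0,0)$. The map
$\theta\mapsto\beta_\theta$ is additive and does not depend on $n$. The classes $\beta_\theta$ map onto
$\H^2(\ov W,\Lambda)^\Ga$.

\begin{prop}\label{brauer}
The group $\Br(U_n)$ is generated by $\Br(\Q)$ and the restrictions of the classes $\beta_\theta$, $\theta\in D$.
\end{prop}
{\em Proof.} The map $F\colon W(\C)\to\C^\times$ is a fibre bundle with fibre $U_n(\C)$, whose monodromy generates $\mu_d$.
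The first cohomology of the fibre vanishes. By the Wang sequence, restriction is an isomorphism
$\H^2(\ov W,\Lambda)\to\H^2(\ov U_n,\Lambda)^{\mu_d}$. It commutes with the action of $\Ga$.

Any element of the torsion group $\Br(U_n)$ lifts to some $\alpha\in\H^2(U_n,\Lambda)$. By Lemma \ref{inv}, the image of
$\alpha$ in $\H^2(\ov U_n,\Lambda)$ comes from $\H^2(\ov W,\Lambda)^\Ga$, so it is the image of some $\beta_\theta$.
Since $\H^1(\ov U_n,\Lambda)=0$, the Hochschild--Serre spectral sequence shows that $\alpha-\beta_\theta$ comes from
$\H^2(\Q,\Lambda)=\Br(\Q)$. $\Box$

\subsection{Evaluation at a large prime}

The remaining argument is of a familiar kind, compare \cite{Ha}, \cite[\S 4]{CTW} and \cite{Br}. The group $D$ defines a
geometrically connected \'etale Galois covering of $V$ with group $\widehat D={\rm Hom}(D,\Q/\Z)$. This covering and
the finitely many classes $\beta_\theta$, together with their residues, spread out over an open subset of
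${\rm Spec}\,\Z$ which depends only on $d$. By the Lang--Weil estimates \cite{La}, for large $q$ every element of
$\widehat D$ is the Frobenius element ${\rm Fr}_Q$ of some point $Q\in V(\F_q)$.

By Hensel's lemma, $Q$ lifts to a point $R\in\U(\Z_q)$. As $v_q(F(R))=v_q(n)=1$, the section $R$ meets the divisor $F=0$
transversally. Thus the residue of $\beta_\theta(R)$ is the value of $\theta$ at $Q$, that is,
$$\inv_q\,\beta_\theta(R)=\pm\,\theta({\rm Fr}_Q)\qquad\text{for all }\theta\in D,$$
with a sign fixed by conventions. So every homomorphism $D\to\Q/\Z$ has the form
$\theta\mapsto\inv_q\,\beta_\theta(R)$ for some $R\in\U(\Z_q)$.

Let $(R_v)$ be any family of local integral points. We can change $R_q$ so that
$\sum_v\inv_v\,\beta_\theta(R_v)=0$ for all $\theta\in D$. By Proposition \ref{brauer} the new family is orthogonal to
$\Br(U_n)$, so $(d,n)$ is not obstructed.

If $v_q(n)\neq 1$ for all $q>q_0$, then $|n|$ is a squarefull number times a product of distinct primes not exceeding $q_0$.
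There are $O(B^{1/2})$ squarefull numbers up to $B$, which gives the last assertion of the supplement. $\Box$

\end{document}
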